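\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\wt}{wt}

\title[Cubic and quartic Gauss sums over primes]
{The sums of cubic and quartic Gauss sums over primes in $\F_q[T]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an exact formula for the sum of the cubic, and of the quartic,
Gauss sums over the primes of degree $n$ in $\F_q[T]$. It holds for all $n$
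and for all $q$ for which these sums are defined. We obtain it by evaluating
a double Dirichlet series of affine type in terms of basic hypergeometric
series. From this formula, we determine the error term in Patterson's
conjecture over $\F_q[T]$. With $X=q^n$, its true order is $X^{2/3}$ in the
cubic case and $X^{7/12}$ in the quartic case, and there are infinitely many
further terms larger than $X^{1/2}$. So, the function field analogues of the
square-root error terms conjectured by Heath-Brown and by David, Dunn, Hamieh
and Lin are false.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a character of $\F_q^\times$ of order $d$, and let $g(P)$ be
the Gauss sum attached to $\chi$ and a prime $P$ of $\F_q[T]$. Write $X=q^n$
and
\begin{equation}\label{Gn}
G(n)=n\sum_{\deg P=n}q^{-n/2}g(P).
\end{equation}
The corresponding sum of cubic Gauss sums over Eisenstein primes goes back to
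Kummer. Patterson \cite{P1} conjectured that it has a main term of order
$X^{5/6}$. Heath-Brown and Patterson \cite{HP} proved that there is
cancellation. Heath-Brown \cite{HB} obtained the bound $X^{5/6+o(1)}$, and
stated a refined conjecture \cite[p.~99]{HB} in which the error term has
square-root size. Dunn and Radziwi\l\l\ \cite{DR} established the smoothed
main term under the Generalized Riemann Hypothesis, and an unconditional
proof of Patterson's asymptotic is given in the preprint \cite{OA}. For
quartic Gauss sums, David, Dunn, Hamieh and Lin \cite[Conjecture~1.2]{DDHL}
conjectured a main term of order $X^{3/4}$ with an error of at most
$X^{1/2+o(1)}$. Over $\F_q[T]$, Ma \cite{Ma} used the homology of braid
groups to bound $G(n)$ from above. As far as we know, the size of the error
term has not been determined in any of these settings.

In this paper, we compute $G(n)$ exactly for $d=3$ and $d=4$, with no
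condition on $q$ other than $d\mid q-1$ (Theorems~\ref{recur}
and~\ref{explicit}). For example, if $d=3$, $3\mid n$ and $\eps$ is the
normalized Gauss sum of $\chi$ over $\F_q$, then
$$
G(n)=X^{5/6}-\mathbf 1_{6\mid n}\,\eps^{3n}X^{2/3}
+\mathbf 1_{12\mid n}\,\eps^{3n/2}X^{7/12}-\cdots,
$$
with one term of order $X^{1/2+1/(3a)}$ for each divisor $a$ of $n/3$ prime
to $3$. It follows that the error term in Patterson's conjecture over
$\F_q[T]$ has order exactly $X^{2/3}$ if $d=3$, and exactly $X^{7/12}$ if
$d=4$ (Theorem~\ref{error}). Thus the square-root conjectures fail over every
$\F_q[T]$. We make no claim about number fields. We also find the number of
primes with given degree and discriminant over $\F_4$, $\F_5$ and $\F_7$.
This distribution was studied in \cite{CKS}.

To detect primes, we use a double Dirichlet series $Z(x,y)$ which is built
from Gauss sums in one variable, and from Gauss sums times the M\"obius
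function in the other. The sum over primes appears in its derivative along
$y=x$. For $d=3,4$, the series $Z$ has a functional equation in each
variable, and these generate an affine Weyl group. The equations in one
variable are those of Kubota's series, which Hoffstein \cite{Ho} and
Patterson \cite{P2} worked out over $\F_q(T)$. We pass from local to global
equations by the method of Chinta and Gunnells \cite{CG}. Functional
equations for a wide class of such series are proved in \cite{SW}.

In affine type, the functional equations leave one power series undetermined.
It has been fixed in other situations in \cite{BD,Wh,Sa}, and with the help
of an extra functional equation in \cite{DPP}. Here, we find a local factor
given by two ${}_3\phi_2$ series, for which $Z(x,x)$ is an ordinary Euler
product. This determines $Z$, and Watson's transformation gives its
derivative in closed form.

The sections are arranged in the following way. Section~2 treats the series
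in one variable. In Section~3, we construct the local factor. In Section~4,
we evaluate $Z$. The exact formula is proved in Section~5. In Section~6, we
make it explicit and determine the error term.

\section{Gauss sums over $\F_q[T]$}

Throughout the paper, $P$ is a \textsf{prime}, that is, a monic irreducible
element of $\F_q[T]$, and $D$ is a squarefree monic polynomial. Fix a
non-trivial additive character $\psi$ of $\F_q$. For
$z=\sum_i z_iT^i\in\F_q((T^{-1}))$, let $e(z)=\psi(z_{-1})$. If $f$ is monic
with roots $\alpha_1,\dots,\alpha_n$ and $a\in\F_q[T]$, let
$$
\Res(f,a)=\prod_i a(\alpha_i),\qquad
\disc f=\prod_{i<j}(\alpha_i-\alpha_j)^2 .
$$

In this section, $\theta$ is a character of $\F_q^\times$ of order $m\ge3$,
with $\theta(0)=0$. Let $\tau(\theta)=\sum_{c\in\F_q}\theta(c)\psi(c)$ and
$\sigma(n)=\theta(-1)^{n(n-1)/2}$ for $n\in\Z$. We have
\begin{equation}\label{signs}
\tau(\theta)\tau(\bar\theta)=\theta(-1)q,\qquad
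\sigma(n+n')=\sigma(n)\sigma(n')\theta(-1)^{nn'}.
\end{equation}

\begin{Defn}
For monic $f,h\in\F_q[T]$, let
$$
g_\theta(h,f)=\sum_{a\bmod f}\theta(\Res(f,a))\,e(ah/f),\qquad
\tilde g_\theta(h,f)=\sigma(\deg f)\,g_\theta(h,f).
$$
The Gauss sum in (\ref{Gn}) is $g(P)=g_\chi(1,P)$.
\end{Defn}

The following facts are standard (cf. \cite{Ho,P2}).

\begin{Lemma}\label{gauss}
Let $k=\deg P$.
\begin{enumerate}
\item $\tilde g_\theta(1,P)=-(-\tau(\theta))^k\,\theta(\disc P)$.
\item If $(f_1,f_2)=1$, then $\tilde g_\theta(h,f_1f_2)=
\tilde g_\theta(h,f_1)\tilde g_\theta(h,f_2)\theta(\Res(f_1,f_2))^2$. If
$(h_1,f)=1$, then
$\tilde g_\theta(h_1h,f)=\bar\theta(\Res(f,h_1))\tilde g_\theta(h,f)$.
\item If $m\nmid\lambda+1$, then
$$
g_\theta(P^\lambda,P^j)=\begin{cases}
1,&\text{if $j=0$,}\\
q^{kj}(1-q^{-k}),&\text{if $0<j\le\lambda$ and $m\mid j$,}\\
q^{k\lambda}g_{\theta^j}(1,P),&\text{if $j=\lambda+1$,}\\
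0,&\text{otherwise.}
\end{cases}
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\alpha$ is a root of $P$, then
$e(a/P)=\psi(\mathrm{Tr}(a(\alpha)/P'(\alpha)))$, and $\Res(P,a)$ is the norm
of $a(\alpha)$. So, (a) follows from the Hasse--Davenport lifting relation
and $\Res(P,P')=(-1)^{k(k-1)/2}\disc P$. Part (b) follows from the Chinese
remainder theorem, (\ref{signs}) and a change of variable. In (c), the
additive character is trivial if $j\le\lambda$, and it depends only on
$a\bmod P$ if $j=\lambda+1$. If $j>\lambda+1$, it sums to zero on each class
modulo $P$.
\end{proof}

Let $\xi$ be an indeterminate. In this section, we write
\begin{equation}\label{utheta}
\eta=-\xi/\tau(\theta),\qquad u=\sigma(m)(q\eta)^m .
\end{equation}
For any $t,u$ and $i\ge0$, let $[i]_{t,u}=1+(1-t)(u+u^2+\dots+u^i)$. So,
\begin{equation}\label{bracket}
(1-u)[i]_{t,u}=1-tu-(1-t)u^{i+1}.
\end{equation}
For $z\in\F_q((T^{-1}))$ and $\ell\in\Z$, define
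$$
C(z,\ell)=\sum_{f,a}\sigma(\deg f)\,\theta(\Res(f,a))\,
e\bigl(T^\ell(a/f-z)\bigr)\,\eta^{\deg f}\in\C[[\xi]],
$$
where $f$ is monic, $a\in\F_q[T]$ and $\deg(a/f-z)<-\ell$.

The next result is a form of the functional equation in \cite{Ho,P2}. We
prove it directly, since we need the signs when $\theta(-1)=-1$.

\begin{Lemma}\label{kubota}
Suppose that $\ell\ge0$.
\begin{enumerate}
\item If $h$ is monic of degree $\ell$, then
$\sum_f\tilde g_\theta(h,f)\eta^{\deg f}$ is a linear combination of the
series $\xi^kC(0,\ell-2k)$, $0\le k\le\ell/2$.
\item Each exponent of $\xi$ in $C(0,\ell)$ is congruent to $0$ or $\ell+1$
modulo $m$. Further,
$$
\frac{1-qu}{1-u}\,C(0,\ell)=\begin{cases}
[i]_{q,u}-q\xi u^i,&\text{if $\ell=mi$,}\\
[i]_{q,u}-\xi^{-1}u^{i+1},&\text{if $\ell=mi+m-2$.}
\end{cases}
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $h$ is monic, the series in (a) equals $\sum_z e(hz)C(z,\ell)$, where
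$z$ runs over the span of $T^{-1},\dots,T^{-\ell}$. We show by induction on
$\ell\in\Z$ that each $C(z,\ell)$ is zero or a multiple of some
$\xi^kC(0,\ell-2k)$ with $0\le k\le\ell/2$.

Adding a polynomial to $z$ does not change $C(z,\ell)$. Also,
$$
C(z',\ell)=e(T^\ell(z-z'))\,C(z,\ell)\quad\text{if }\deg(z-z')<-\ell.
$$
If $\ell<0$, these two facts for $z'=z+cT^{-\ell-1}$ give $C(z,\ell)=0$. If
$\ell\ge0$, they reduce us to the case $\deg z=-k$ with $1\le k\le\ell$. Let
$c$ be the leading coefficient of $z$, and put
$$
z_1=-c^2/z,\qquad f_1=a/c,\qquad a_1=-cf .
$$
If $(f,a)$ occurs in $C(z,\ell)$ and $\deg f=n$, then $f_1$ is monic of
degree $n-k$, and
$$
a_1/f_1-z_1=(a/f-z)\,T^{2k}(1+O(T^{-1})).
$$
So, $(f,a)\mapsto(f_1,a_1)$ is a bijection onto the pairs which occur in
$C(z_1,\ell-2k)$, and it preserves the value of the additive character. We
have
$$
\Res(f,a)=c^k(-1)^{(n-1)(n-k)}\Res(f_1,a_1).
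$$
Since $(n-k)(n+k-1)$ is even, (\ref{signs}) yields
$C(z,\ell)=\sigma(k)\theta(c)^k\eta^kC(z_1,\ell-2k)$. This proves (a).

For $0\le j\le n$, let $q^n\omega_j$ be the sum of $\theta(\Res(f,a))$ over
monic $f,a$ of degrees $n,j$. As a function of $f$, the summand is
$\theta(-1)^{nj}$ times a character modulo $a$. This character is principal
if and only if $a$ is an $m$-th power. Since the sum of Euler's function over
the monic polynomials of degree $l\ge1$ is $q^{2l}-q^{2l-1}$, we get
$\omega_0=1$, $\omega_{ml}=q^l-q^{l-1}$ for $l\ge1$, and $\omega_j=0$ for
$m\nmid j$. In particular,
$$
\sum_{l\ge0}\omega_{ml}u^l=\frac{1-u}{1-qu}.
$$
Put $\omega_j=0$ for $j<0$. Sorting $a$ by its degree and its leading
coefficient $c$ gives
$$
C(0,\ell)=1+\sum_{n\ge1}\sigma(n)(q\eta)^n\sum_{c\ne0}\theta(c)^n
\Bigl(\sum_{j\le n-\ell-2}\omega_j+\psi(c)\,\omega_{n-\ell-1}\Bigr).
$$
This proves the first claim in (b). For the two given values of $\ell$, the
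terms with $m\mid n$ sum to
$$
1+\frac{(q-1)u^{i+1}}{1-qu}=\frac{1-u}{1-qu}\,[i]_{q,u}.
$$
The other terms sum to
$\sigma(\ell+1)\tau(\theta^{\ell+1})(q\eta)^{\ell+1}(1-u)/(1-qu)$. Now, (b)
follows from (\ref{signs}), $\sigma(1)=1$ and $\sigma(-1)=\theta(-1)$.
\end{proof}

Fix an integer $d\ge3$ such that $m\in\{d,2d\}$. For a power series $K$, let
$K_j$ be the sum of its terms of total degree congruent to $j$ modulo $d$. We
grade $\C[\xi^{\pm d}]$ by $\wt(\xi^d)=2d/m$, so that $\wt(u)=2$.

\begin{Prop}\label{rankone}
For each prime $P$, let $\delta_P\in\{0,1\}$ and $i_P\ge0$ be integers, both
zero for almost all $P$. With $k=\deg P$ and $i=i_P$, let
$$
(\rho_P,\nu_P)=\begin{cases}
\bigl([i]_{q^{-k},u^k},\,-u^{ki}\bigr),&\text{if $\delta_P=0$,}\\
\bigl(-q^{-k}u^{k(i+1)},\,[i]_{q^{-k},u^k}\bigr),&\text{if $\delta_P=1$.}
\end{cases}
$$
Let $N=\sum_P(i_P+\delta_P)\deg P$ and
$$
K=\sum_D\theta(\disc D)\,\xi^{\deg D}\prod_{P\mid D}\nu_P
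\prod_{P\nmid D}\rho_P .
$$
Then $\frac{1-qu}{1-u}\bigl(K_0,K_1/(q\xi)\bigr)$ is a finite sum of pairs
\begin{align*}
&(w[i]_{q,u},\,-wu^i),&&\text{with }\wt(w)=N-i,\\
&(-qwu^{i+1},\,w[i]_{q,u}),&&\text{with }\wt(w)=N-i-1,
\end{align*}
where $i\ge0$ and $w\in\C[\xi^{\pm d}]$ is homogeneous.
\end{Prop}

\begin{proof}
Let $\lambda_P=mi_P+(m-2)\delta_P$, $h=\prod_P P^{\lambda_P}$ and
$D_0=\prod_P P^{\delta_P}$. We claim that
\begin{equation}\label{claim}
K=\theta(\disc D_0)\,\xi^{\deg D_0}\sum_f\tilde g_\theta(h,f)\eta^{\deg f}.
\end{equation}
Write $f=\prod_P P^{j_P}$. Since $\lambda_P\equiv-2\delta_P\pmod m$,
Lemma~\ref{gauss}(b) shows that $\theta(\disc D_0)\tilde g_\theta(h,f)$
equals
$$
\prod_P\theta(\disc P)^{\delta_P}\tilde g_\theta(P^{\lambda_P},P^{j_P})
\prod_{\{P_1,P_2\}}\theta(\Res(P_1,P_2))^{2(j_{P_1}+\delta_{P_1})
(j_{P_2}+\delta_{P_2})},
$$
where the last product is over unordered pairs of distinct primes. By
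Lemma~\ref{gauss}(a),(c) and (\ref{signs}), the non-zero values of
$\tilde g_\theta(P^{\lambda_P},P^j)\eta^{kj}$ are
$$
\begin{cases}
1,&\text{if $j=0$,}\\
(1-q^{-k})u^{kl},&\text{if $j=ml$ and $1\le l\le i_P$,}\\
-u^{ki_P}\xi^k\,\theta(\disc P),&\text{if $j=\lambda_P+1$ and $\delta_P=0$,}\\
-q^{-k}u^{k(i_P+1)}\xi^{-k}\,\bar\theta(\disc P),
&\text{if $j=\lambda_P+1$ and $\delta_P=1$.}
\end{cases}
$$
In each case, $j+\delta_P$ is congruent to $0$ or $1$ modulo $m$. Let $D$ be
the product of the primes with $j_P+\delta_P\equiv1$. Then the values of
$\theta$ above multiply to $\theta(\disc D)$. Summing over all $f$ with a
given $D$ proves (\ref{claim}).

We have $\deg h=mN-2\deg D_0$. By Lemma~\ref{kubota}(a), $K$ is a linear
combination of the series $\xi^jC(0,mN-2j)$ with $0\le2j\le mN$. The
exponents in such a series are congruent to $j$ or $1-j$ modulo $m$. So, it
contributes to $K_0$ or $K_1$ only if $j\equiv0,1\pmod d$.

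If $d\mid j$, then $mN-2j=mi$ for some $i\ge0$. Lemma~\ref{kubota}(b) gives a
pair of the first kind, with $w=\xi^j$. If $d\mid j-1$, then
$mN-2j=mi+m-2$ for some $i\ge0$. We get a pair of the second kind, with
$w=\xi^{j-1}/q$.
\end{proof}

\section{The local factor}

In this section, $t$ is a complex number. We first describe the pairs which
appeared in Proposition~\ref{rankone} by a functional equation.

\begin{Defn}
Let $\Lambda$ be a commutative $\C$-algebra with a $\Z$-grading $\wt$, called
the \textsf{weight}. Let $u\in\Lambda$ be a homogeneous unit of weight $2$. A
\textsf{$(t,u)$-block} is a pair of one of the forms
\begin{align*}
&(w[i]_{t,u},\,-wu^i),&&\text{with }\wt(w)=-i,\\
&(-twu^{i+1},\,w[i]_{t,u}),&&\text{with }\wt(w)=-i-1,
\end{align*}
where $i\ge0$ and $w\in\Lambda$ is homogeneous. Let $s$ be the involution of
$\Lambda$ such that $s(w)=wu^{-\wt(w)}$ for all homogeneous $w$.
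\end{Defn}

\begin{Lemma}\label{blocks}
A pair $(R,M)\in\Lambda^2$ is a finite sum of $(t,u)$-blocks if and only if
\begin{equation}\label{FE}
(1-u)R=(1-t)uM-(1-tu)s(M).
\end{equation}
\end{Lemma}

\begin{proof}
For a block of the first kind, $s(M)=-w$, and (\ref{FE}) follows from
(\ref{bracket}). For a block of the second kind, (\ref{bracket}) gives
$$
(1-u)s(M)=w\bigl((1-t)u+(t-u)u^{i+1}\bigr).
$$
Then (\ref{FE}) follows from $(1-t)^2u+(1-tu)(t-u)=t(1-u)^2$, since $1-u$ is
not a zero divisor.

Conversely, suppose that (\ref{FE}) holds. By subtracting blocks, starting
from the lowest weight, we can assume that $R$ has only weights $\ge1$ and
$M$ has only weights $\ge0$. By (\ref{FE}), $(1-tu)s(M)$ has only weights
$\ge1$. If $M\ne0$, its lowest component is that of $s(M)$, which has weight
$\le0$. So, $M=0$, and then $R=0$.
\end{proof}

In the remainder of this section, $u,v,r$ are independent variables of
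weights $2,-2,-1$, and $\Lambda=\C[u^{\pm1},v^{\pm1},r^{\pm1}]$. Let
$$
p=uv,\qquad U=ur,\qquad V=v/r .
$$
So, $UV=p$, and $s$ fixes $p$ and exchanges $U$ and $r$. For $0\le n\le\infty$,
write
$$
(a_1,\dots,a_l)_n=\prod_{i=1}^l\ \prod_{0\le j<n}(1-a_ip^j).
$$

\begin{Defn}\label{RQ}
Let
\begin{align*}
R&=(tp)_\infty\sum_{n\ge0}\frac{(r,r^{-1},t)_n}{(p)_n}\,
(tUp^n,tVp^n)_\infty\,(tp)^n,\\
Q&=(tp)_\infty\sum_{n\ge0}\frac{(U,V,t)_n}{(p)_n}\,
(tp^{n+1}r,tp^{n+1}r^{-1})_\infty\,(tp)^n .
\end{align*}
\end{Defn}

Both $R$ and $Q$ are power series with constant term $1$ in the five
monomials $U$, $V$, $p$, $pr$, $p/r$. Their coefficients are polynomials in
$t$. Fix integers $d,d'\ge2$. We give $u,v,r$ the \textsf{$x$-degrees}
$d,0,-1$ and the \textsf{$y$-degrees} $0,d',1$. Each of the five monomials
has positive $x$-degree and positive $y$-degree. So, the components of $R$
and $Q$ of a fixed $x$-degree, or of a fixed $y$-degree, lie in $\Lambda$.

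We need two classical transformations. Suppose that $|p|<1$, and put
$z=b_1b_2/(a_1a_2a_3)$. For $|z|<1$, let
$$
\Phi(a_1,a_2,a_3;b_1,b_2)=(b_1,b_2,z)_\infty
\sum_{n\ge0}\frac{(a_1,a_2,a_3)_n}{(p,b_1,b_2)_n}\,z^n .
$$
Hall's transformation \cite[(III.10)]{GR} states that, if also $|a_2|<1$,
\begin{equation}\label{hall}
\Phi(a_1,a_2,a_3;b_1,b_2)=\Phi(b_1/a_2,\,b_2/a_2,\,z;\,za_3,\,za_1).
\end{equation}
In Watson's transformation \cite[(III.18)]{GR}, let the terminating index
tend to infinity. For $|ap/(c_1c_2)|<1$, this gives
\begin{multline}\label{watson}
\sum_{n\ge0}\frac{(ap/(b_1b_2),c_1,c_2)_n}{(p,ap/b_1,ap/b_2)_n}
\Bigl(\frac{ap}{c_1c_2}\Bigr)^n
=\frac{(ap/c_1,ap/c_2)_\infty}{(a,ap/(c_1c_2))_\infty}\\
\times\sum_{j\ge0}
\frac{(1-ap^{2j})(a,b_1,b_2,c_1,c_2)_j}{(p,ap/b_1,ap/b_2,ap/c_1,ap/c_2)_j}
\Bigl(\frac{-a^2p^2}{b_1b_2c_1c_2}\Bigr)^jp^{j(j-1)/2}.
\end{multline}
For $0<|t|<1$, Definition~\ref{RQ} and (\ref{hall}) give
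\begin{equation}\label{twoforms}
\begin{aligned}
R&=\Phi(r,t,r^{-1};tU,tV)=\Phi(U,V,tp;\,tp/r,\,tpr),\\
Q&=\Phi(U,t,V;tp/r,tpr)=\Phi(p/r,\,pr,\,tp;\,tpV,\,tpU).
\end{aligned}
\end{equation}

\begin{Prop}\label{local}
For any $t\in\C$, the following hold.
\begin{enumerate}
\item Each component of $(R,(r-1)Q)$ of fixed $y$-degree is a finite sum of
$(t,u)$-blocks.
\item Each component of $(R,(r^{-1}-1)Q)$ of fixed $x$-degree is a finite sum
of $(t,v)$-blocks, with respect to the grading $-\wt$.
\end{enumerate}
In both cases, the component of degree $0$ is the block $(1,-1)$.
\end{Prop}

\begin{proof}
The last claim is clear. The substitution $(u,v,r)\mapsto(v,u,r^{-1})$ fixes
$R$ and $Q$ and reverses the weights. So, (b) follows from (a), with $d$ and
$d'$ exchanged.

The involution $s$ preserves the $y$-degree, and $u=U/r$. By
Lemma~\ref{blocks}, (a) follows from
\begin{equation}\label{contig}
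(r-U)R-(1-t)U(r-1)Q-(r-tU)(1-U)s(Q)=0 .
\end{equation}
This is an identity of power series in $p$, whose coefficients are
polynomials in $t,U^{\pm1},r^{\pm1}$. So, it is enough to prove it for
generic complex values with $|t|,|p|<1$. Let
$$
c=(tp/r,tpr,tp)_\infty,\qquad a_n=\frac{(U,V,t)_n\,t^n}{(p,tp/r,tpr)_n}.
$$
By (\ref{twoforms}), $s(Q)=\Phi(V,pU,tp;tp^2/r,tpr)$. Writing $z=p^n$ in the
$n$-th term, we have
\begin{gather*}
R=c\sum_n a_n(1-tz),\qquad Q=c\sum_n a_nz,\\
(1-U)s(Q)=c\sum_n a_n\frac{(1-tz)(1-Uz)}{1-tpz/r}.
\end{gather*}
Let $b_n=Ua_n(1-z)(1-trz)$. Since $tU(1-Vz)=r(1-tpz/r)-(r-tU)$,
$$
b_{n+1}=a_n(1-tz)(1-Uz)\Bigl(r-\frac{r-tU}{1-tpz/r}\Bigr).
$$
Also,
$$
r(1-tz)(1-Uz)-U(1-z)(1-trz)=(r-U)(1-tz)-(1-t)U(r-1)z .
$$
Therefore, the left hand side of (\ref{contig}) is $c\sum_n(b_{n+1}-b_n)$. It
vanishes because $b_0=0$ and $b_n\to0$.
\end{proof}

\begin{Defn}\label{LB}
With $p=uv$, let
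\begin{align*}
L(t;u,v)&=\sum_{j\ge0}\sum_{i\ge1}t^ip^{ij}(u^i-v^i),\\
B(t;u,v)&=\sum_{j\ge0}(-t)^jp^{j(j+1)/2}
\Bigl(1+\sum_{i\ge1}t^ip^{ij}(u^i+v^i)\Bigr).
\end{align*}
\end{Defn}

\begin{Prop}\label{jet}
In $\C[r^{\pm1}][[u,v]]$, we have
\begin{align*}
R/(tu,tv,tp)_\infty&\equiv1-(r-1)L(t;u,v)&&\pmod{(r-1)^2},\\
Q/(tu,tv,tp)_\infty&\equiv B(t;u,v)&&\pmod{r-1}.
\end{align*}
\end{Prop}

\begin{proof}
For $n\ge1$, $(r,r^{-1})_n$ is divisible by $(r-1)^2$. So,
$R\equiv(tur,tv/r,tp)_\infty$. The logarithmic derivative of this product at
$r=1$ is $-L(t;u,v)$.

For the second congruence, we can again assume that the variables are generic
complex numbers with $|t|,|p|<1$. By (\ref{twoforms}), $Q$ equals
$\Phi(p,p,tp;tpv,tpu)$ at $r=1$. Apply (\ref{watson}) with
$(a,b_1,b_2,c_1,c_2)=(t^2p,tu,tv,p,tp)$. The factor before the sum is
$1/(1-t)$, and we get
$$
\frac{Q|_{r=1}}{(tu,tv,tp)_\infty}
=\sum_{j\ge0}\frac{(-t)^jp^{j(j+1)/2}(1-t^2p^{2j+1})}{(1-tup^j)(1-tvp^j)}
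=B(t;u,v).\qedhere
$$
\end{proof}

\section{The double Dirichlet series}

From now on, $\chi$ has order $d\in\{3,4\}$ and $\tau=\tau(\chi)$. Let $d'=6$
if $d=3$, and $d'=4$ if $d=4$. For indeterminates $x,y$, we specialize
$r=y/x$ and
\begin{equation}\label{uv}
(u,v)=\begin{cases}
(-q^3\tau^{-3}x^3,\ q^{-3}\tau^{12}y^6),&\text{if $d=3$,}\\
(q^4\tau^{-4}x^4,\ \tau^4y^4),&\text{if $d=4$.}
\end{cases}
\end{equation}
Now, $\Lambda=\C[u^{\pm1},r^{\pm1}]$ is spanned by the Laurent monomials in
$x,y$ of total degree divisible by $d$. We keep $\wt(u)=2$ and $\wt(r)=-1$.
Then $\wt(v)=2d'/d-d'=-2$, so the specialization preserves weights. This is
the point at which we need $d\in\{3,4\}$.

In this section, we assume that $q$ is odd. Let $\chi_2$ be the quadratic
character of $\F_q^\times$. Then $\chi\chi_2$ has order $d'$.

\begin{Lemma}\label{constants}
The monomial $\sigma(m)(q\eta)^m$ in (\ref{utheta}) equals $u$ if
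$(\theta,\xi)=(\chi,x)$, and it equals $v$ if
$(\theta,\xi)=(\chi\chi_2,-y)$.
\end{Lemma}

\begin{proof}
If $m\in\{3,4\}$, then $\sigma(m)=1$. This gives the first claim. It also
gives the second one for $d=4$, by (\ref{signs}) and $\chi\chi_2=\bar\chi$.
Suppose that $d=3$. The Hasse--Davenport product relation
$\chi(4)\tau(\chi)\tau(\chi\chi_2)=\tau(\chi^2)\tau(\chi_2)$ and
(\ref{signs}) yield $\tau(\chi\chi_2)^6=\chi_2(-1)q^9\tau^{-12}$. Finally,
$\sigma(6)=\chi_2(-1)$.
\end{proof}

\begin{Defn}
For a prime $P$ of degree $k$, let $R_P$ and $Q_P$ be obtained from $R$ and
$Q$ by replacing $(t,u,v,r)$ with $(q^{-k},u^k,v^k,r^k)$. They lie in
$1+(xy)^k\C[[x,y]]$. Let
$$
Z(x,y)=\sum_D\chi(\disc D)\prod_{P\mid D}(y^{\deg P}-x^{\deg P})Q_P
\prod_{P\nmid D}R_P\in\C[[x,y]].
$$
\end{Defn}

For $c\in\F_q^\times$ and $\deg D=n$, the map $D(T)\mapsto c^nD(T/c)$
preserves the degrees of the prime factors and multiplies $\disc D$ by
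$c^{n(n-1)}$. So, the terms with $\deg D=n$ cancel unless
$n\equiv0,1\pmod d$. In other words, $Z=Z_0+Z_1$.

\begin{Defn}\label{adm}
A series $F=F_0+F_1\in\C[[x,y]]$ is \textsf{admissible} if
\begin{enumerate}
\item each component of $(F_0,F_1/x)$ of fixed $y$-degree is a finite sum of
$(q,u)$-blocks;
\item each component of $(F_0,-F_1/y)$ of fixed $x$-degree is a finite sum of
$(q,v)$-blocks, with respect to $-\wt$.
\end{enumerate}
\end{Defn}

The admissible series form a vector space.

\begin{Lemma}\label{unique}
If $F$ is admissible and $F(x,x)=0$, then $F=0$.
\end{Lemma}

\begin{proof}
Suppose that $F\ne0$. Let $\mu$ be a term of $F$ of least total degree. By
Definition~\ref{adm}(a), the component of $F$ with the same $y$-degree as
$\mu$ is a sum of polynomials
\begin{align*}
&w([i]_{q,u}-xu^i),&&\text{with }\wt(w)=-i,\\
&w(x[i]_{q,u}-qu^{i+1}),&&\text{with }\wt(w)=-i-1,
\end{align*}
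where each $w$ is a multiple of a monomial. After collecting terms, their
lowest terms $w$ and $xw$ have distinct degrees. So, either $\mu=w$ with
$\wt(w)\le0$, or $\mu=xw$ with $\wt(w)\le-1$. In the same way,
Definition~\ref{adm}(b) shows that either $\mu=w'$ with $\wt(w')\ge0$, or
$\mu=yw'$ with $\wt(w')\ge1$.

If the degree of $\mu$ is $1$ modulo $d$, then $w=rw'$. So,
$\wt(w)=\wt(w')-1\ge0$, a contradiction. Therefore, $\mu\in\Lambda$ and
$\wt(\mu)=0$. This forces $\mu$ to be a multiple of a power of $ur^2$. Hence
$F$ has only one term of least total degree, and $F(x,x)\ne0$.
\end{proof}

\begin{Theorem}\label{Zformula}
Suppose that $q$ is odd. With $t=q$ in $R$ and $Q$,
$$
\frac{Z(x,y)}{(u,v,p)_\infty}=\frac{R+q(y-x)Q}{(qu,qv,qp)_\infty}.
$$
\end{Theorem}

\begin{proof}
Let
$$
F=\frac{(qu,qv,qp)_\infty}{(u,v,p)_\infty}\,(Z_0+q^{-1}Z_1).
$$
We have to show that $F=R+(y-x)Q$. First, we prove that $F$ is admissible.

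Put $M_P=(r^{\deg P}-1)Q_P$. Then
\begin{equation}\label{Zx}
Z=\sum_D\chi(\disc D)\,x^{\deg D}\prod_{P\mid D}M_P\prod_{P\nmid D}R_P .
\end{equation}
We use Proposition~\ref{local}(a) with $t=q^{-k}$, $k=\deg P$. It expresses
$(R_P,M_P)$ as a sum of pairs $w_P(\rho_P,\nu_P)$. Here $(\rho_P,\nu_P)$ is
as in Proposition~\ref{rankone} for $(\theta,\xi)=(\chi,x)$, and
$w_P\in\Lambda$ has weight $-k(i_P+\delta_P)$. Since $u$ has $y$-degree $0$,
we can take each $w_P$ to be homogeneous in $y$. One of the pairs is
$(1,-1)$. The others have $y$-degree at least $k$, and there are finitely
many of each $y$-degree.

Expand (\ref{Zx}) by choosing one pair for each $P$. Each component of $Z$ of
fixed $y$-degree becomes a finite sum of series $WK$, where $K$ is as in
Proposition~\ref{rankone} and $W=\prod_Pw_P$ has weight $-N$. By that
proposition, each component of
$$
\frac{1-qu}{1-u}\bigl(Z_0,\,Z_1/(qx)\bigr)
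$$
of fixed $y$-degree is a finite sum of $(q,u)$-blocks. So, it satisfies
(\ref{FE}) with $t=q$. To obtain $(F_0,F_1/x)$, we multiply by
$(qup,qv,qp)_\infty/(up,v,p)_\infty$. The components of this factor of fixed
$y$-degree lie in $\Lambda$. They are fixed by $s$, since $s(v)=up$ and
$s(p)=p$. So, (\ref{FE}) is preserved, and Definition~\ref{adm}(a) follows
from Lemma~\ref{blocks}.

By Pellet's formula, $\chi_2(\disc D)=\prod_{P\mid D}(-1)^{\deg P-1}$.
Therefore,
$$
Z=\sum_D(\chi\chi_2)(\disc D)\,(-y)^{\deg D}
\prod_{P\mid D}(r^{-\deg P}-1)Q_P\prod_{P\nmid D}R_P .
$$
This is (\ref{Zx}) with $(\chi,x,r)$ replaced by $(\chi\chi_2,-y,r^{-1})$. By
Lemma~\ref{constants}, the preceding argument applies with $v$, $-\wt$ and
Proposition~\ref{local}(b) in place of $u$, $\wt$ and
Proposition~\ref{local}(a). This proves Definition~\ref{adm}(b).

At $y=x$, only $D=1$ contributes to $Z$. By Proposition~\ref{jet} and the
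Euler product
\begin{equation}\label{zeta}
\prod_P\bigl(1-(w/q)^{\deg P}\bigr)=1-w,
\end{equation}
we have $Z=(u,v,p)_\infty$ there. So, both $F$ and $R+(y-x)Q$ equal
$(qu,qv,qp)_\infty$ at $y=x$. The latter series is admissible by
Proposition~\ref{local}. The result follows from Lemma~\ref{unique}.
\end{proof}

\section{Recursive formulae for the sums over primes}

In this section, $q$ is any prime power with $d\mid q-1$. Let
$$
S_n=n\sum_{\deg P=n}\chi(\disc P).
$$

\begin{Theorem}\label{recur}
Let $\chi$ have order $3$ or $4$, and let $u,v$ be given by (\ref{uv}) with
$y=x$. Then, in $\C[[x]]$,
\begin{equation}\label{main}
\sum_{n\ge1}S_nx^nB(q^{-n};u^n,v^n)=qxB(q;u,v)-L(q;u,v)+L(1;u,v).
\end{equation}
\end{Theorem}

Since $B$ has constant term $1$, (\ref{main}) expresses $S_n$ in terms of the
$S_k$ for the proper divisors $k$ of $n$ with $n/k\equiv1\pmod d$.

\begin{proof}
First, we assume that $q$ is odd. Put $y=rx$ in Theorem~\ref{Zformula}, and
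work modulo $(r-1)^2$. By (\ref{zeta}), $Z/(u,v,p)_\infty$ is obtained from
$Z$ by using $R/(tu,tv,tp)_\infty$ and $Q/(tu,tv,tp)_\infty$ in place of $R$
and $Q$ at each prime. Since $y^k-x^k\equiv k(r-1)x^k$, only $D=1$ and the
primes $D=P$ contribute. We compare the coefficients of $r-1$ by
Proposition~\ref{jet}. This gives
\begin{multline*}
\sum_{n\ge1}S_nx^nB(q^{-n};u^n,v^n)
-\sum_{k\ge1}\ \sum_{\deg P=k}kL(q^{-k};u^k,v^k)\\
=qxB(q;u,v)-L(q;u,v).
\end{multline*}
The logarithmic derivative of (\ref{zeta}), for $w=up^j$ and $w=vp^j$, shows
that the double sum equals $L(1;u,v)$. This proves (\ref{main}) for odd $q$.

Suppose that $q$ is even, so that $d=3$. For any $q\equiv1\pmod3$, let
$$
\pi=\tau^3/q=\sum_{c\in\F_q}\chi(c(1-c)).
$$
Then $q=\pi\bar\pi$, $u=-q\bar\pi x^3$ and $v=q\pi^4x^6$. So, (\ref{main}) is
equivalent to the equations
\begin{equation}\label{universal}
S_n=f_n(\pi,\bar\pi,q^{-1}),
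\end{equation}
where the polynomials $f_n$ have integer coefficients and do not depend on
$q$. The case $n=1$ is trivial, so let $n\ge2$.

Let $\mathcal O=\Z[e^{2\pi\sqrt{-1}/3},1/3]$, and let $\Gamma$ be the
fundamental group of $\operatorname{Spec}\mathcal O$. We use the following
result \cite[\S4.7]{Ka}. Let $Y$ be the complement of a relative normal
crossings divisor in a smooth proper $\mathcal O$-scheme, and let
$\mathcal L$ be a lisse, tamely ramified $3$-adic sheaf on $Y$. Then the
higher direct images of $\mathcal L$ with compact support are lisse on
$\operatorname{Spec}\mathcal O$.

Take for $Y$ the space of $n$ distinct ordered points on the affine line. It
is isomorphic to $\mathbb A^1\times\mathbb G_m\times M_{0,n+1}$, so it has
such a compactification \cite{Kn}. Take for $\mathcal L$ the cubic Kummer
sheaf of the discriminant. It is equivariant for the symmetric group. Let $c$
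be an $n$-cycle. The alternating sum of the traces of $\gamma c$ on the
cohomology is a continuous class function of $\gamma\in\Gamma$. Each pair
$(\F_q,\chi)$ comes from a homomorphism $\mathcal O\to\F_q$. By the trace
formula, the value of the function at the corresponding Frobenius element is
$S_n$.

Applying the same result to the Kummer sheaf of $T(1-T)$ on
$\mathbb A^1\setminus\{0,1\}$ and to its dual, we see that $\pi$ and
$\bar\pi$ are also values of continuous class functions. So is $q^{-1}$, by
the cyclotomic character. Equation (\ref{universal}) holds at the Frobenius
elements of all primes of $\mathcal O$ of odd norm. By Chebotarev's theorem,
it holds on all of $\Gamma$. In particular, it holds for even $q$.
\end{proof}

\begin{Example}
If $d=3$ and $\pi=\tau^3/q$, then
$$
S_3=q(q-1)\bar\pi,\quad S_4=-q(q^2-1)\bar\pi,\quad
S_6=q(q-1)\bigl(\pi^4-q(q+1)\bar\pi^2\bigr).
$$
If $d=4$, then $S_4=(q-1)(\tau^4-\bar\tau^4)$ and
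$S_5=(q^2-1)(\tau^4+\bar\tau^4)$.
\end{Example}

By Pellet's formula, replacing $\chi$ with $\chi\chi_2$ multiplies $S_n$ by
$(-1)^{n-1}$. So, Theorem~\ref{recur} also determines $S_n$ for characters of
order $6$. Orthogonality of characters gives the following result.

\begin{Cor}
Let $(q,d)$ be $(4,3)$, $(7,3)$ or $(5,4)$. Let $I_n$ be the number of primes
of degree $n$. Suppose that $\delta\in\F_q^\times$, and that
$\chi_2(\delta)=(-1)^{n-1}$ if $q$ is odd. Then the number of primes of
degree $n$ and discriminant $\delta$ is
$$
\begin{cases}
\frac13I_n+\frac2{3n}\operatorname{Re}(\bar\chi(\delta)S_n),
&\text{if $q\in\{4,7\}$,}\\[2pt]
\frac12I_n+\frac1{2n}\operatorname{Re}(\bar\chi(\delta)S_n),
&\text{if $q=5$,}
\end{cases}
$$
where $S_n$ is given by (\ref{main}).
\end{Cor}

For instance, $95$ of the $150$ primes of degree $4$ over $\F_5$ have
discriminant $2$, and $55$ have discriminant $3$.

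\section{The error term in Patterson's conjecture}

In this section, we return to the sum $G(n)$ in (\ref{Gn}). Let
$\eps=\tau/\sqrt q$, so that $|\eps|=1$. Let $\lambda$ be the non-trivial
Dirichlet character modulo $3$. In the sums below, $a,b,i$ are positive
integers.

\begin{Defn}\label{cn}
Let $c_n=0$ if $n\not\equiv0,1\pmod d$. Otherwise, we define $c_n$ as
follows.
\begin{enumerate}
\item If $d=3$ and $3\mid n$, then
$$
c_n=\eps^{2n}\sum_{ai=n/3}\lambda(a)(q^i-1)\,\eps^{-6\lambda(a)i}.
$$
\item If $d=3$ and $3\mid n-1$, then
$$
c_n=\eps^{2n}\sum_{\substack{ab=2n\\ b-a\equiv1\ (6)}}
(-1)^{\lfloor\min(a,b)/3\rfloor}q^{(a+b)/6}\eps^{a-b}.
$$
\item If $d=4$ and $4\mid n$, then
$$
c_n=\eps^n\sum_{ai=n/4,\ a\text{ odd}}(q^i-1)(\eps^{-4i}-\eps^{4i}).
$$
\item If $d=4$ and $4\mid n-1$, then
$$
c_n=\eps^n\sum_{ab=n}(-1)^{(a-1)/2}q^{(a+b)/4}\eps^{a-b}.
$$
\end{enumerate}
\end{Defn}

\begin{Theorem}\label{explicit}
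Let $\chi$ have order $d\in\{3,4\}$. Then $G(n)=0$ unless
$n\equiv0,1\pmod d$. For all $n\ge1$,
$$
\bigl|G(n)-c_nX^{1/2}\bigr|\le10\,(X/q)^{1/2}.
$$
\end{Theorem}

\begin{proof}
By (\ref{main}) and induction, $S_n=0$ unless $n\equiv0,1\pmod d$. For the
remaining $n$, we have $\chi(-1)^{n(n-1)/2}=1$. So, Lemma~\ref{gauss}(a)
gives $G(n)=-(-\eps)^nS_n$ for all $n$.

Put $x=-\tau z/q$. Then $(u,v)=(z^3,\eps^{18}z^6)$ if $d=3$, and
$(u,v)=(z^4,\eps^8z^4)$ if $d=4$. Equation (\ref{main}) becomes
\begin{equation}\label{mainG}
\sum_{n\ge1}\frac{G(n)}{q^{n/2}}\,z^nB(q^{-n};u^n,v^n)
=\tau zB(q;u,v)+L(q;u,v)-L(1;u,v).
\end{equation}
We claim that the right hand side is $\sum_nc_nz^n$. We use the indices $i,j$
of Definition~\ref{LB}.

Suppose that $d=3$. In $L$, the monomials $p^{ij}u^i$ and $p^{ij}v^i$ have
degree $n=3ai$, with $a=3j+1$ and $a=3j+2$ respectively. They equal
$\eps^{2n-6i}z^n$ and $\eps^{2n+6i}z^n$. This gives Definition~\ref{cn}(a).
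In $zB$, the monomials $zp^{j(j+1)/2+ij}u^i$ for $i\ge0$ and
$zp^{j(j+1)/2+ij}v^i$ for $i\ge1$ have degree $n=ab/2$, where
$$
(a,b)=(3j+1,\,3j+2+6i)\quad\text{and}\quad(a,b)=(3j+1+6i,\,3j+2)
$$
respectively. In both cases, the monomial is $\eps^{2n+a-b-1}z^n$, and
$i+j=(a+b-3)/6$. This gives Definition~\ref{cn}(b).

Suppose that $d=4$. The two monomials in $L$ have degree $n=4i(2j+1)$, and
they equal $\eps^{n\mp4i}z^n$. The two monomials in $zB$ have degree $n=ab$,
where $(a,b)$ is $(2j+1,2j+1+4i)$ and $(2j+1+4i,2j+1)$ respectively. They
equal $\eps^{n+a-b-1}z^n$, and $i+j=(a+b-2)/4$. This gives
Definition~\ref{cn}(c),(d), and proves the claim.

The series $B(t;u,v)$ has $2l+1$ terms containing $t^l$. For $0<t\le1/4$, we
have $\sum_{l\ge1}(2l+1)t^l\le5t$. Since $|G(k)|\le q^k$ and $q\ge4$,
(\ref{mainG}) yields
$$
\bigl|q^{-n/2}G(n)-c_n\bigr|\le\sum_{k\ge1}5q^{-k/2}\le10q^{-1/2}.\qedhere
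$$
\end{proof}

The largest terms of $c_nX^{1/2}$ give the main term
$$
G_{\rm main}(n)=\begin{cases}
X^{5/6},&\text{if $d=3$ and $3\mid n$,}\\
\eps q^{1/6}X^{5/6},&\text{if $d=3$ and $3\mid n-1$,}\\
(1-\eps^{2n})X^{3/4},&\text{if $d=4$ and $4\mid n$,}\\
(\eps+\eps^{2n-1})q^{1/4}X^{3/4},&\text{if $d=4$ and $4\mid n-1$,}\\
0,&\text{otherwise.}
\end{cases}
$$

\begin{Theorem}\label{error}
Let $\chi$ be a character of $\F_q^\times$ of order $d\in\{3,4\}$. Let
$\beta=2/3$ if $d=3$, and $\beta=7/12$ if $d=4$. Then
$$
0<\limsup_{n\to\infty}\frac{|G(n)-G_{\rm main}(n)|}{X^\beta}<\infty .
$$
In particular, the error term is not bounded by $X^{1/2+o(1)}$.
\end{Theorem}

\begin{proof}
We use Theorem~\ref{explicit}, with implied constants depending on $q$. In
Definition~\ref{cn}, each value of $i$ occurs at most once, and each value of
$a+b$ at most twice. So, any partial sum is bounded by a constant times the
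largest power of $q$ in it.

Up to $O(X^{1/2})$, the main term comes from $a=1$ in (a) and (c), and from
$\min(a,b)=1$ in (b) and (d). For the other terms, $a$ or $\min(a,b)$ is at
least $2$ if $d=3$, and at least $3$ if $d=4$. They contribute $O(q^{n/6})$
and $O(q^{n/12})$ to $c_n$, respectively. This proves the upper bound.

If $d=3$ and $6\mid n$, the term $a=2$ in (a) has absolute value $q^{n/6}-1$.
The terms with $a>2$ contribute $O(q^{n/12})$. This proves the lower bound
for $d=3$.

If $d=4$, take $n=3(4j+3)$ with $j\ge1$. The two terms in (d) with
$\min(a,b)=3$ have a sum of absolute value
$2q^{3/4+n/12}|\operatorname{Re}\eps^{4j}|$. The terms with $\min(a,b)>3$
contribute $O(q^{n/20})$. Since $|\eps|=1$, we have
$\operatorname{Re}\eps^{4j}\ge1/2$ for infinitely many $j$. This proves the
lower bound for $d=4$.
\end{proof}

We remark that $\eps^3$ for $d=3$ and $\eps^4$ for $d=4$ are powers of
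normalized Jacobi sums. Over a number field, such sums define Hecke
characters of infinite order. So, Theorem~\ref{error} does not by itself
predict secondary terms in the original conjectures of \cite{HB,DDHL}.

\end{document}
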